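\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\M}{\mathfrak M([0,1])}
\newcommand{\ii}{\mathrm i}

\newtheorem{theo}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\title{A short proof of posterior contraction\\ in the Shape Invariant Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
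In the Shape Invariant Model, one observes $n$ noisy copies of a periodic
function $f^0$, each translated by a random shift of unknown law $g^0$.
Bontemps and Gadat proved that, with a Gaussian series prior on the shape and a
Dirichlet process prior on the law of the shifts, the posterior distribution
contracts at a polynomial rate around the law $\PP_{f^0,g^0}$ of the data.

We give a short proof of their theorem, with the same priors and the same rates.
The idea is to let the shift take complex values. The Gaussian likelihood ratio
then has an explicit $L^1$ norm, from which we derive both the entropy bound and
the prior mass bound. The proof also shows that another choice of the prior
variance makes the rate $n^{-s/(2s+2)}\log n$ adaptive over all Sobolev
regularities $s>0$, rather than over $1\le s\le 3$.
\end{abstract}

\section{Introduction}

This note deals with the Shape Invariant Model (SIM), in which every observed
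curve is a common shape, translated at random and corrupted by white noise. It
is the simplest of the deformable models used in signal and image analysis. A
parametric Bayesian treatment of such models is given in \cite{AKT}, and
\cite{BiG} obtains minimax rates for the shape when the law of the shifts is
known. Finite-dimensional versions of the SIM are now studied under the name of
multi-reference alignment \cite{BRW,DFZ}.

Bontemps and Gadat treated the case where the shape and the law of the shifts
are both unknown and non-parametric. Their central result is a polynomial rate
of posterior contraction in Hellinger distance. It is Theorem~2.2 of \cite{BG12}
and the main theorem of \cite{BG13}; see \cite{BG14} for the journal version of
this work. Their proof, the only one we know of, checks the three general
conditions of Ghosal, Ghosh and van der Vaart \cite{GGV}. The entropy is bounded
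by bracketing finite Gaussian mixtures, after a Taylor expansion on a ball of
growing dimension whose volume and complement must be controlled. The prior mass
is bounded through a mixture with separated atoms and a separate estimate of the
truncation error. A theorem of Wong and Shen \cite{WS} then converts Hellinger
balls into Kullback-Leibler balls, and its moment condition is verified with
Rice's formula. The recent dimension-free inequalities of Lee and Ma \cite{LM}
offer a substitute for this last step, but not for the other ones.

We keep the conditions of \cite{GGV} and replace the rest by one inequality and
two elementary lemmas. The inequality (Proposition~\ref{prop:key}) states that
if $f$ has degree $\ell$ and norm at most $w\ge1$, the $r$-th Fourier
coefficient of $g$ acts on $\PP_{f,g}$ with a weight at most
$4e^{-|r|/(\ell w)}$. Its proof is a shift of contour. The model is then
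finite-dimensional up to a negligible error, and its entropy is obtained by
counting the cells of a grid. The Kullback-Leibler condition follows from a
direct $\chi^2$ bound. Besides \cite{GGV}, the proof uses only the
Cameron-Martin formula, Carath\'eodory's theorem and the stick-breaking
construction.

Several ingredients come from earlier work. The sieve has the same form as in
\cite{BG12}. Matching moments by Carath\'eodory's theorem is the method of
\cite{GV}, and its trigonometric version is used in \cite{BG12}. Bounding the
Kullback-Leibler divergence of Gaussian mixtures by a $\chi^2$ divergence, with
Jensen's inequality for the denominator, is familiar from \cite{BRW}; see also
\cite{DWYZ} for comparisons of mixtures through their moments. Stick-breaking
\cite{Set} is a common tool for contraction rates, for instance in \cite{STG}.
The contour argument for Fourier coefficients is classical \cite{TW}, and
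analyticity also provides entropy bounds for exponential family mixtures in
\cite{Zha}. Our contribution is to run this argument in $L^1$ of the Wiener
measure, where it costs nothing in the dimension and nothing exponential in
$\|f\|$.

Section~\ref{sec:model} sets up the model and the prior, and states the results.
Section~\ref{sec:proof} proves them, and Section~\ref{sec:conclusion} contains
some final comments. Two short appendices hold the definitions of the distances
and the proofs of the two lemmas.

\section{Model, notations and main results}\label{sec:model}

\subsection{Statistical settings}

\paragraph{Shape Invariant Model}
Let $\M$ be the set of probability measures on $[0,1]$. Functions of
$L^2_\C([0,1])$ are extended with period $1$, and $f^{-\tau}:=f(\cdot-\tau)$.
The data are the curves
\begin{equation}\label{eq:model}
dY_j(x)=f^0(x-\tau_j)\,dx+dW_j(x),\qquad x\in[0,1],\quad j=1,\dots,n.
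\end{equation}
The shifts $\tau_j$ have law $g^0\in\M$, the $W_j$ are complex standard Brownian
motions with $\EE|W_j(1)|^2=1$, and all of them are independent. We write
$\PP_{f,g}$ for the law of one curve under the parameters $(f,g)$, and $\cP$ for
the set of these laws. The posterior distribution associated with a prior
$\Pi_n$ on $\cP$ is denoted by $\Pi_n(\cdot\mid Y_1,\dots,Y_n)$. The constants
hidden in $\lesssim$ and $O(\cdot)$ never depend on $n$.

\paragraph{Functional setting and Fourier analysis}
The Fourier coefficients of a shape and of a shift law are
\[
\theta_k(f):=\int_0^1e^{-2\pi\ii kx}f(x)\,dx,\qquad
c_r(g):=\int_{[0,1]}e^{-2\pi\ii rx}\,dg(x),
\]
and $\|f\|^2=\sum_k|\theta_k(f)|^2$. The Sobolev space $\cH_s$ is defined by
$\sum_k(1+|k|^{2s})|\theta_k(f)|^2<\infty$, and $\cH^\ell$ is the space of those
$f$ with $\theta_k(f)=0$ for $|k|>\ell$. For an integer $R\ge1$, we compare shift
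laws through the pseudo-distance
\[
\Delta_R(g,\tilde g):=\max_{1\le r\le R}|c_r(g)-c_r(\tilde g)|.
\]

\subsection{Notations on mixture models}

From now on, $\EE$ and $\|\cdot\|_1$ are the expectation and the $L^1$ norm under
the Wiener measure, that is, under pure noise. Under this measure the variables
$Z_k:=\int_0^1e^{-2\pi\ii kx}dY(x)$ are independent with law $\cN_\C(0,1)$, whose
density is $\pi^{-1}e^{-|z|^2}$. Hence
$X(u):=2\operatorname{Re}\sum_k\overline{\theta_k(u)}Z_k$ is $\R$-linear in
$u\in L^2_\C([0,1])$, has law $\cN(0,2\|u\|^2)$, and satisfies
\begin{equation}\label{eq:laplace}
\EE\,e^{X(u)}=e^{\|u\|^2}.
\end{equation}
By the Cameron-Martin formula, the density of $\PP_{f,g}$ with respect to the
Wiener measure is the mixture
\begin{equation}\label{eq:density}
p_{f,g}=\int L_f(\tau)\,dg(\tau),\qquad
L_f(\tau):=\exp\big(X(f^{-\tau})-\|f\|^2\big).
\end{equation}

\paragraph{A general contraction theorem}
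The Hellinger distance $d_H$, the divergences $d_{KL}$, $V$, $\chi^2$ and the
packing number $D$ are defined in Appendix~\ref{app:distances}. Like
\cite{BG12}, we start from the following standard result, which holds in any
dominated i.i.d.\ model.

\begin{theo}[{\cite[Theorem 2.1]{GGV}}]\label{theo:GGV}
Let $\epsilon_n\to0$ with $n\epsilon_n^2\to\infty$. Suppose that there are a
constant $C>0$ and sets $\cP_n\subset\cP$ such that, for $n$ large,
\begin{gather}
\log D(\epsilon_n,\cP_n,d_H)\le n\epsilon_n^2,\label{eq:entropy}\\
\Pi_n(\cP\setminus\cP_n)\le e^{-(C+4)n\epsilon_n^2},\label{eq:sieve}\\
\Pi_n\big(\PP:\ d_{KL}(\PP_{f^0,g^0},\PP)\le\epsilon_n^2,\
V(\PP_{f^0,g^0},\PP)\le\epsilon_n^2\big)\ge e^{-Cn\epsilon_n^2}.\label{eq:mass}
\end{gather}
Then, for a large enough constant $M$,
\begin{equation}\label{eq:contraction}
\Pi_n\big(\PP:\ d_H(\PP,\PP_{f^0,g^0})\le M\epsilon_n\mid Y_1,\dots,Y_n\big)
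\longrightarrow1\quad\text{in $\PP_{f^0,g^0}$-probability.}
\end{equation}
\end{theo}

\subsection{Bayesian prior}

The prior $\Pi_n$ is that of \cite{BG12}: it is the law of $\PP_{f,g}$ when $f$
and $g$ are drawn independently as follows.

\paragraph{Prior on $f$}
The shape has law $Q:=\sum_{\ell\ge1}\lambda(\ell)Q_\ell$. Under $Q_\ell$, it
belongs to $\cH^\ell$ and its $2\ell+1$ coefficients are independent with law
$\cN_\C(0,\xi_n^2)$. The probability weights $\lambda(\ell)$ satisfy, for some
$\rho\in(1,2)$ and $b_1,b_2>0$,
\begin{equation}\label{eq:lambda}
e^{-b_1\ell^2\log^\rho\ell}\lesssim\lambda(\ell)\lesssim
e^{-b_2\ell^2\log^\rho\ell}.
\end{equation}

\paragraph{Prior on $g$}
The shift law is drawn from the Dirichlet process $D_\alpha$, where $\alpha$ is a
finite measure on $[0,1]$ with a continuous positive density.

\subsection{Main results}

Here is the theorem of Bontemps and Gadat.

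\begin{theo}[{\cite[Theorem 2.2]{BG12}}]\label{theo:BG}
Let $f^0\in\cH_s$ with $s\ge1$, and let $g^0\in\M$. The contraction
\eqref{eq:contraction} holds for a large enough $M$ in the two following cases.
\begin{itemize}
\item[i)] Non-adaptive prior: $\xi_n^2=n^{-2/(2s+2)}$ and
$\epsilon_n=n^{-s/(2s+2)}\log n$.
\item[ii)] Adaptive prior: $\xi_n^2=n^{-1/4}(\log n)^{-3/2}$ and
\[
\epsilon_n=\begin{cases}
n^{-s/(2s+2)}\log n&\text{if } 1\le s\le3,\\
n^{-3/8}\log n&\text{if } s\ge3.
\end{cases}
\]
\end{itemize}
\end{theo}

We prove a more general statement, which handles both cases at once.

\begin{theo}\label{theo:main}
Let $f^0\in\cH_s$ with $s>0$, and let $g^0\in\M$. Let $0<a\le s/(2s+2)$ and
$\epsilon_n:=n^{-a}\log n$. If
\begin{equation}\label{eq:variance}
(\log n)^9\le\xi_n^{-2}\le n\epsilon_n^2\qquad\text{for $n$ large},
\end{equation}
then \eqref{eq:contraction} holds for a large enough $M$.
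\end{theo}

Theorem~\ref{theo:BG} is a special case. For i), take $a=s/(2s+2)$, so that
$\xi_n^{-2}=n^{1-2a}\le n\epsilon_n^2$. For ii), take
$a=\min\{s/(2s+2),3/8\}$, so that
$\xi_n^{-2}\le n^{1/4}\log^2n\le n\epsilon_n^2$. In both cases $\xi_n^{-2}$ grows
polynomially, and the lower bound in \eqref{eq:variance} is satisfied.

One may also take $\xi_n^2=(\log n)^{-9}$. This prior does not depend on $s$, and
it achieves the rate $n^{-s/(2s+2)}\log n$ for every $s>0$, with no saturation
at the exponent $3/8$. We have not tried to optimise the power $9$.

\section{Proof of Theorem \ref{theo:main}}\label{sec:proof}

Section~\ref{sec:key} establishes the main inequality. Sections~\ref{sec:link}
and~\ref{sec:dirichlet} state the two lemmas, which are proved in
Appendix~\ref{app:tools}. The conditions of Theorem~\ref{theo:GGV} are verified
in Section~\ref{sec:check}.

\subsection{Reduction to finitely many Fourier coefficients}\label{sec:key}

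\begin{proposition}\label{prop:key}
Let $\ell\ge1$, $w\ge1$, and $f\in\cH^\ell$ with $\|f\|\le w$. For all
$g,\tilde g\in\M$ and every integer $R\ge1$,
\[
\|p_{f,g}-p_{f,\tilde g}\|_1
\le8\sum_{r\ge1}e^{-r/(\ell w)}|c_r(g)-c_r(\tilde g)|
\le8R\,\Delta_R(g,\tilde g)+16\,\ell w\,e^{-R/(\ell w)}.
\]
\end{proposition}

\begin{proof}
Write $\theta_k=\theta_k(f)$. For each realisation of the noise,
\[
L_f(\tau)=\exp\Big(\sum_{|k|\le\ell}\big(\overline{\theta_k}Z_k\,e^{2\pi\ii k\tau}
+\theta_k\overline{Z_k}\,e^{-2\pi\ii k\tau}\big)-\|f\|^2\Big)
\]
is an entire $1$-periodic function of $\tau$. At $\tau=x+\ii y$, the real part of
the sum is $X(u)$, where $\theta_k(u)=\theta_ke^{-2\pi\ii kx}\cosh(2\pi ky)$.
Hence \eqref{eq:laplace} gives
\begin{equation}\label{eq:identity}
\EE\,|L_f(x+\ii y)|=e^{\|u\|^2-\|f\|^2}
=\exp\Big(\sum_{|k|\le\ell}|\theta_k|^2\sinh^2(2\pi ky)\Big).
\end{equation}
If $|y|\le1/(2\pi\ell w)$, then $|\sinh(2\pi ky)|\le\sinh(1/w)\le\sinh(1)/w$, and
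\eqref{eq:identity} is at most $e^{\sinh^2(1)}<4$.

Now expand $L_f(x)=\sum_{r\in\Z}A_re^{2\pi\ii rx}$; the series converges
uniformly on $\R$. By Cauchy's theorem and periodicity, for every real $y$,
\[
A_r=\int_0^1L_f(x+\ii y)\,e^{-2\pi\ii r(x+\ii y)}\,dx.
\]
The choice $y=-\operatorname{sign}(r)/(2\pi\ell w)$ yields
$\EE|A_r|\le4e^{-|r|/(\ell w)}$. Since $p_{f,g}=\sum_rA_r\,c_{-r}(g)$, with
$c_0(g)=1$ and $c_{-r}(g)=\overline{c_r(g)}$, the first inequality follows. For
the second one, use $|c_r(g)-c_r(\tilde g)|\le2$ and
$\sum_{r>R}e^{-r/(\ell w)}\le\ell w\,e^{-R/(\ell w)}$.
\end{proof}

\subsection{Link between $\chi^2$ and $L^1$ neighbourhoods}\label{sec:link}

The $\chi^2$ divergence dominates $d_{KL}$, $V$ and $d_H^2$, see
\eqref{eq:compare}. The next lemma bounds it by two terms. The first one is of
the right order in the shape. The second one is crude, which is harmless because
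Proposition~\ref{prop:key} can make it smaller than any power of $n$.

\begin{lemma}\label{lem:chi}
If $\|f\|\le B$ and $\|\tilde f\|\le B$, then for all $g,\tilde g\in\M$,
\[
\chi^2(\PP_{\tilde f,\tilde g},\PP_{f,g})\le\big(e^{2\|f-\tilde f\|^2}-1\big)
+\sqrt2\,e^{31B^2}\,\|p_{f,g}-p_{f,\tilde g}\|_1^{1/2}.
\]
In particular, $d_H^2(\PP_{\tilde f,g},\PP_{f,g})\le e^{2\|f-\tilde f\|^2}-1$
for all $f$, $\tilde f$ and $g$.
\end{lemma}

\subsection{Dirichlet mass of Fourier neighbourhoods}\label{sec:dirichlet}

\begin{lemma}\label{lem:dirichlet}
There is a constant $\kappa>0$, depending only on $\alpha$, such that for all
$g^0\in\M$, $R\ge1$ and $\delta\in(0,1]$,
\[
D_\alpha\big(g:\ \Delta_R(g,g^0)\le\delta\big)\ge
\Big(\frac{\delta}{27R^2}\Big)^{\kappa R}.
\]
\end{lemma}

\subsection{Checking the conditions of Theorem \ref{theo:GGV}}\label{sec:check}

\begin{proof}[Proof of Theorem \ref{theo:main}]
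Throughout, $n$ is large. Put $N:=n^{1-2a}$, so that $n\epsilon_n^2=N\log^2n$ and
$0<1-2a<1$. Define
\[
k_n:=\lfloor\sqrt N\log n\rfloor,\qquad w_n:=\frac{\sqrt N}{\log^3n},\qquad
R_n:=\lceil N\rceil,
\]
and take as a sieve
\[
\cF_n:=\{f\in\cH^{k_n}:\|f\|\le w_n\},\qquad
\cP_n:=\{\PP_{f,g}:f\in\cF_n,\ g\in\M\}.
\]
We have $k_nw_n\le R_n/\log^2n$ and $R_n\le n$. By Proposition~\ref{prop:key},
for every $f\in\cF_n$,
\begin{equation}\label{eq:reduction}
\Delta_{R_n}(g,\tilde g)\le n^{-3}\quad\Longrightarrow\quad
\|p_{f,g}-p_{f,\tilde g}\|_1\le8n^{-2}+16n\,e^{-\log^2n}\le9n^{-2}.
\end{equation}

\paragraph{Entropy estimate}
Attach to $(f,g)\in\cF_n\times\M$ the coordinates $\theta_k(f)$, $|k|\le k_n$,
and $c_r(g)$, $1\le r\le R_n$. These are $O(N)$ complex numbers of modulus at
most $n$. Divide the disc of radius $n$ into $O(n^8)$ cells of diameter at most
$n^{-3}$. Suppose that each coordinate of $(f,g)$ lies in the same cell as the
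corresponding coordinate of $(\tilde f,\tilde g)$. Then
$\|f-\tilde f\|\le1/n$, and \eqref{eq:reduction}, \eqref{eq:compare} and
Lemma~\ref{lem:chi} give
\[
d_H(\PP_{f,g},\PP_{\tilde f,\tilde g})
\le d_H(\PP_{f,g},\PP_{f,\tilde g})+d_H(\PP_{f,\tilde g},\PP_{\tilde f,\tilde g})
\le\frac3n+\big(e^{2/n^2}-1\big)^{1/2}<\epsilon_n.
\]
Thus $\log D(\epsilon_n,\cP_n,d_H)=O(N\log n)=o(n\epsilon_n^2)$, which proves
\eqref{eq:entropy}.

\paragraph{Complement of the sieve}
Under $Q_\ell$, the variable $\|f\|^2/\xi_n^2$ is a sum of $2\ell+1$ independent
standard exponential variables, so $\exp(\|f\|^2/(2\xi_n^2))$ has mean
$2^{2\ell+1}$. By \eqref{eq:lambda} and Markov's inequality,
\[
\Pi_n(\cP\setminus\cP_n)
\le\sum_{\ell>k_n}\lambda(\ell)+\max_{\ell\le k_n}Q_\ell(\|f\|>w_n)
\lesssim e^{-b_2k_n^2\log^\rho k_n}+2^{2k_n+1}e^{-w_n^2/(2\xi_n^2)}.
\]
Here $k_n^2\log^\rho k_n\gtrsim N\log^{2+\rho}n$ and $k_n=o(N)$, while
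$w_n^2/\xi_n^2\ge N\log^3n$ by \eqref{eq:variance}. Therefore \eqref{eq:sieve}
holds for every constant $C$.

\paragraph{Prior mass of Kullback-Leibler neighbourhoods}
Let $\ell_n:=\lceil\sqrt N\rceil\le k_n$ and
\[
\cB_n:=\Big\{f\in\cH^{\ell_n}:\max_{|k|\le\ell_n}|\theta_k(f)-\theta_k(f^0)|
\le n^{-1}\Big\},\qquad
\cG_n:=\big\{g:\Delta_{R_n}(g,g^0)\le n^{-3}\big\}.
\]
The assumption $a\le s/(2s+2)$ is equivalent to $N^{-s}\le n^{-2a}$. Hence, for
$f\in\cB_n$,
\[
\|f-f^0\|^2\le\frac{2\ell_n+1}{n^2}
+\ell_n^{-2s}\sum_k|k|^{2s}|\theta_k(f^0)|^2\lesssim n^{-2a}.
\]
In particular $\|f\|\le B:=\|f^0\|+1\le w_n$, and $f\in\cF_n$. By
Lemma~\ref{lem:chi} and \eqref{eq:reduction}, uniformly on $\cB_n\times\cG_n$,
\[
\chi^2(\PP_{f^0,g^0},\PP_{f,g})\lesssim n^{-2a}+n^{-1}=o(\epsilon_n^2).
\]
In view of \eqref{eq:compare}, all these laws $\PP_{f,g}$ belong to the set in
\eqref{eq:mass}.

It remains to weigh $\cB_n$ and $\cG_n$. The set $\cB_n$ is a product of
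$2\ell_n+1$ discs of area $\pi n^{-2}$. Since $\xi_n\le1$, the density of
$Q_{\ell_n}$ on it is at least $\pi^{-(2\ell_n+1)}e^{-B^2/\xi_n^2}$. Together
with \eqref{eq:lambda} and Lemma~\ref{lem:dirichlet}, this gives
\[
-\log\big[\lambda(\ell_n)\,Q_{\ell_n}(\cB_n)\,D_\alpha(\cG_n)\big]
\lesssim\ell_n^2\log^\rho\ell_n+\ell_n\log n+\xi_n^{-2}+R_n\log n
\lesssim n\epsilon_n^2,
\]
where the last step uses $\rho<2$ and \eqref{eq:variance}. So \eqref{eq:mass}
holds for some $C$, and Theorem~\ref{theo:GGV} concludes the proof.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

The entropy bound of \cite{BG12} requires $w^2\lesssim\ell$, and this constraint
is what forces a polynomially small prior variance there.
Proposition~\ref{prop:key} needs no relation between $w$ and $\ell$, which
explains the wide range allowed in \eqref{eq:variance}.

The proof also shows that the exponent $s/(2s+2)$ comes from the prior and not
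from the model. Replace $\ell^2$ by $\ell^\gamma$ in \eqref{eq:lambda}, with
$1<\gamma\le2$, and take $a=s/(2s+\gamma)$ and $\xi_n^{-2}=N=n^{1-2a}$. Run
Section~\ref{sec:check} with the same $R_n$ and with
\[
\ell_n=\lceil N^{1/\gamma}\rceil,\qquad k_n=\lfloor N^{1/\gamma}\log n\rfloor,
\qquad w_n=N^{1-1/\gamma}/\log^3n.
\]
We still have $k_nw_n\le R_n/\log^2n$, $k_n=o(N)$, $w_n\to\infty$,
$\ell_n^{-2s}\le n^{-2a}$ and $\ell_n^\gamma\log^\rho\ell_n\lesssim N\log^2n$.
Moreover, $k_n^\gamma\log^\rho k_n$ and $w_n^2/\xi_n^2$ are both of larger order
than $N\log^2n$. Every step therefore goes through, and this non-adaptive prior
achieves the rate $n^{-s/(2s+\gamma)}\log n$.

The paper \cite{BG12} contains further results, on a log-Gaussian prior for $g$
and on the recovery of $f^0$ and $g^0$ themselves. They are outside the scope of
this note.

\appendix

\section{Distances on probability spaces}\label{app:distances}

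Let $P$ and $\tilde P$ have positive densities $p$ and $\tilde p$ with respect to
the Wiener measure, and let $h:=\tilde p/p$. We use
\begin{align*}
d_H^2(\tilde P,P)&:=\int(\sqrt h-1)^2\,dP,&
\chi^2(\tilde P,P)&:=\int(h-1)^2\,dP=\EE\big[\tilde p^2/p\big]-1,\\
d_{KL}(\tilde P,P)&:=\int h\log h\,dP,&
V(\tilde P,P)&:=\int h\log^2h\,dP.
\end{align*}
For $h>0$ we have $(\sqrt h-1)^2\le\min\{|h-1|,(h-1)^2\}$ and
$h\log h\le(h-1)^2+(h-1)$. We also have $h\log^2h\le(h-1)^2$, which is the
inequality $|t|\le2|\sinh(t/2)|$ at $t=\log h$. Integrating,
\begin{equation}\label{eq:compare}
d_H^2(\tilde P,P)\le\|\tilde p-p\|_1,\qquad
\max\{d_H^2,d_{KL},V\}(\tilde P,P)\le\chi^2(\tilde P,P).
\end{equation}
The packing number $D(\epsilon,\cP_n,d_H)$ is the largest cardinality of a subset
of $\cP_n$ whose points are at mutual distance at least $\epsilon$.

\section{Tools for the proof of Theorem \ref{theo:main}}\label{app:tools}

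\subsection{Link between $\chi^2$ and $L^1$ neighbourhoods}

\begin{proof}[Proof of Lemma \ref{lem:chi}]
Write $\tilde p=p_{\tilde f,\tilde g}$, $q=p_{f,\tilde g}$ and $p=p_{f,g}$. Then
\[
1+\chi^2(\PP_{\tilde f,\tilde g},\PP_{f,g})
=\EE\Big[\frac{\tilde p^2}{q}\Big]+\EE\Big[\frac{\tilde p^2\,(q-p)}{pq}\Big].
\]
The mixtures $\tilde p$ and $q$ have the same mixing law, so the Cauchy-Schwarz
inequality gives
$\tilde p^2/q\le\int L_{\tilde f}(\tau)^2/L_f(\tau)\,d\tilde g(\tau)$. By
\eqref{eq:laplace}, the first term is at most
\[
\exp\big(\|2\tilde f-f\|^2-2\|\tilde f\|^2+\|f\|^2\big)=e^{2\|f-\tilde f\|^2}.
\]
Since $|q-p|\le|q-p|^{1/2}(p+q)^{1/2}$, the Cauchy-Schwarz inequality bounds the
second term by
\[
\|p-q\|_1^{1/2}\,\Big(\EE\big[\tilde p^4p^{-1}q^{-2}\big]
+\EE\big[\tilde p^4p^{-2}q^{-1}\big]\Big)^{1/2}.
\]
For $\beta\notin(0,1)$, the map $t\mapsto t^\beta$ is convex on $(0,\infty)$.
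Jensen's inequality and \eqref{eq:laplace} then give
$\EE\,p^\beta\le\int\EE\,L_f(\tau)^\beta\,dg(\tau)\le e^{\beta(\beta-1)B^2}$, and
likewise for $q$ and $\tilde p$. By H\"older's inequality with exponents
$(3,3,3)$, each of the two expectations above is at most
$e^{(132+12+42)B^2/3}=e^{62B^2}$. This proves the first assertion. The second one
is the case $\tilde g=g$, combined with \eqref{eq:compare}.
\end{proof}

\subsection{Dirichlet mass of Fourier neighbourhoods}

\begin{proof}[Proof of Lemma \ref{lem:dirichlet}]
The vector $(c_r(g^0))_{1\le r\le R}$ lies in the convex hull of the compact
curve $\{(e^{-2\pi\ii rx})_{1\le r\le R}:x\in[0,1]\}\subset\R^{2R}$. By
Carath\'eodory's theorem, there is a probability measure
$h_1=\sum_{j=1}^J\omega_j\delta_{x_j}$, with $\omega_j>0$ and
$J\le2R+1\le3R$, such that $\Delta_R(h_1,g^0)=0$. With
$v_j:=\omega_j/(\omega_j+\dots+\omega_J)$, it is given by the recursion
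\[
h_j=v_j\delta_{x_j}+(1-v_j)h_{j+1},\qquad 1\le j\le J,
\]
where $v_J=1$ and $h_{J+1}\in\M$ is arbitrary.

Let $m:=\alpha([0,1])$, and let $V_j\sim\mathrm{Beta}(1,m)$ and
$T_j\sim\alpha/m$, $j\ge1$, be independent. The random probability measures
$g_j:=\sum_{i\ge j}V_i\prod_{j\le l<i}(1-V_l)\,\delta_{T_i}$ obey the same
recursion, $g_j=V_j\delta_{T_j}+(1-V_j)g_{j+1}$, and $g_1$ has law $D_\alpha$
\cite{Set}. Subtracting the two recursions,
\[
g_j-h_j=(V_j-v_j)(\delta_{T_j}-g_{j+1})+v_j(\delta_{T_j}-\delta_{x_j})
+(1-v_j)(g_{j+1}-h_{j+1}),
\]
and consequently
\[
\Delta_R(g_j,h_j)\le2|V_j-v_j|+2\pi R\,|T_j-x_j|
+(1-v_j)\,\Delta_R(g_{j+1},h_{j+1}).
\]
Put $\eta:=\delta/(27R^2)$. If $|V_j-v_j|\le\eta$ and $|T_j-x_j|\le\eta$ for all
$j\le J$, we obtain $\Delta_R(g_1,g^0)\le J(2+2\pi R)\eta\le\delta$.

Each of these $2J$ conditions is satisfied on some interval
$[t,t+\eta]\subset[0,1]$. Such an interval has probability
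$(1-t)^m-(1-t-\eta)^m\ge\min\{m\eta,\eta^m\}$ for $V_j$, and at least a positive
constant times $\eta$ for $T_j$. As $\eta\le1/2$, both bounds exceed
$\eta^{\kappa/6}$ for some $\kappa$ depending only on $\alpha$. By independence,
all the conditions hold with probability at least
$\eta^{\kappa J/3}\ge\eta^{\kappa R}$.
\end{proof}

\end{document}
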